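\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large \bf Einstein Form of the Path Integral for Gravity\\[1mm]
of Arbitrary Derivative Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We determine which polynomial gravitational actions in four dimensions, of any order in derivatives, have a path integral exactly equal to that of Einstein gravity coupled to tensor matter with a two-derivative action free of linear terms. Leaving aside the case of a vanishing effective Einstein term, this happens if and only if all Einstein metrics with a given cosmological constant solve the field equations. Polynomials in the Ricci tensor and its covariant derivatives are included, and lead to minimally coupled matter. The Einstein version is obtained in closed form, with unit Jacobian, on a contour along which its metric never degenerates. For renormalizable and super-renormalizable actions its divergences cancel loop by loop, and the non-topological invariant counterterms modify only the matter potential.

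\pagebreak

Higher derivatives can make quantum gravity renormalizable \cite{S}, or even super-renormalizable \cite{ALS}, at the price of new massive excitations. In many cases these can be separated from the graviton by passing to a new metric, governed by the Einstein action. The first examples go back to \cite{H}, and functions of $R,\Box R,\ldots$ were treated in \cite{GSS}. For algebraic functions of the Ricci tensor the new metric follows from a Legendre transformation \cite{Mag,KJ}, and in the quadratic case the extra fields are a massive spin-2 ghost and a scalar \cite{HOv}. Functions of the full Riemann tensor were considered in \cite{K}. All these results concern the equations of motion. In the quantum theory, Tomboulis \cite{T} transformed the path integral of the fourth order action into that of Einstein gravity with matter. His derivation is formal, and uses the fact that the action is quadratic in the curvature. He left open the case of higher polynomials in the Ricci tensor, and the question of how renormalizability shows up in the Einstein version. The later quantum results closest to ours concern $f(R)$ theories. They are the on-shell agreement at one loop \cite{RS}, and an off-shell analysis \cite{KL} which stresses that the passage to the Einstein metric is valid only on part of field space.

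Here we treat actions of arbitrary order, and find the exact range of validity of the relation discovered in \cite{T}. We first construct the Einstein version of a large class of theories, which contains the Ricci polynomials and the super-renormalizable models with Ricci form factors. No Legendre transformation is inverted, so there are no Hessian conditions, branches or determinants. We then show that the transformation loses no configuration, however large its curvature, and that it is a limit of convergent integrals. Next we prove that the class cannot be enlarged. Finally we give the particle content and answer the question about renormalization. The tools are known: Lagrange multipliers for the curvature \cite{DSSY,KL}, the comparison of the Ricci tensors of two metrics \cite{Mag,KJ,T}, and, for the converse, the classification of the symmetries of the Einstein equations by Anderson and Torre \cite{AT}.

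Call a tensor {\em polynomial} if it is a finite sum, with constant coefficients, of contractions of the metric, its inverse, the volume tensor and the $\nabla^kR^\lambda{}_{\mu\sigma\nu}$, $k\geq0$. The {\em order} of a term is its number of derivatives, a curvature counting as two. For a polynomial scalar $L$ consider\footnote{The signature is $(-+++)$, $R_{\mu\nu}=\partial_\lambda\Gamma^\lambda_{\mu\nu}-\ldots$, and $W$ is the Weyl tensor. A hat denotes the density $\hat g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$. Surface terms are dropped.}
\begin{equation}
Z[O]=\int[D\hat g]\;O[g]\,e^{iS[g]}\;,\qquad S[g]=\int d^4x\,\sqrt{-g}\,L\;. \label{z1}
\end{equation}
The insertion $O$ is arbitrary. It contains the sources, any local measure factor, the gauge fixing and ghost determinant, and the integral over any other fields. We also define
\begin{equation}
E_{\mu\nu}=R_{\mu\nu}-\Lambda g_{\mu\nu}\;,\qquad
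S_E[g]=\frac1{\kappa^2}\int d^4x\,\sqrt{-g}\,(R-2\Lambda)\;.
\end{equation}
An Einstein metric will mean a local solution of $E_{\mu\nu}=0$, with this value of $\Lambda$.

We say that $S$ has an {\em Einstein form} if, for every $O$,
\begin{equation}
Z[O]=\int[D\hat h][D\Phi]\;O[g]\,\exp\big(iS_E[h]+iS_m[h,\Phi]\big)\;, \label{z2}
\end{equation}
where $\Phi$ is a finite set of tensor fields or densities, and the following hold.
\begin{itemize}
\item[(a)] $g$ is a function of $h$ and $\Phi$, without derivatives, and $g=h$ at $\Phi=0$.
\item[(b)] $S_m$ is local and covariant, has at most two derivatives, and begins at second order in $\Phi$.
\item[(c)] The correspondence also holds classically: every solution $(h,\Phi)$ of $S_E+S_m$ gives a solution $g$ of $S$.
\end{itemize}
The result of \cite{T} has these properties, after a constant rescaling of $h$. The last part of (b) matters, since otherwise $S_E$ could simply be added and subtracted.

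The relevant Lagrangians turn out to be
\begin{equation}
L\simeq\gamma\,(R-2\Lambda)+Q\;, \label{class}
\end{equation}
where {\em each term of the polynomial scalar $Q$ contains at least two factors $\nabla^kE_{\mu\nu}$}. Its other factors are unrestricted, and may involve the Weyl tensor. The sign $\simeq$ means equality up to a divergence and constant multiples of the Euler and Pontryagin densities, which we absorb in $O$. Clearly every Einstein metric solves the field equations of (\ref{class}). We will prove two statements.

\medskip\noindent
{\bf (A)} {\em If $L$ has the form (\ref{class}) with $\gamma\neq0$, then $S$ has an Einstein form, with $\kappa^2=1/\gamma$.}

\medskip\noindent
{\bf (B)} {\em If $S$ has an Einstein form, every Einstein metric solves its field equations. Any polynomial $L$ with this last property has the form (\ref{class}), for some constant $\gamma$.}

\medskip
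We begin with (A). Let $D$ stand for either of two operations on tensors: the covariant derivative $\nabla$ of $g$, or tensor multiplication by the Riemann tensor of $g$. A word $w$ is a finite sequence of these operations, and $wE$ is the result of applying it to $E_{\mu\nu}$. Up to a permutation of indices,
\begin{equation}
(\nabla A)\otimes B=\nabla(A\otimes B)-A\otimes\nabla B\;.
\end{equation}
By repeated use of this identity, any product of factors $\nabla^l\mathrm{Riem}$ with one factor $\nabla^kE$ becomes a linear combination of tensors $wE$. Hence
\begin{equation}
Q=\frac1{\kappa^2}\,q(g,wE)\;,
\end{equation}
where $q$ is a polynomial in finitely many $wE$, without constant or linear terms, whose coefficients contain no derivatives of $g$. We enlarge the finite set of words so that it contains $w'$ whenever it contains $Dw'$.

For each word introduce an independent tensor $T_w$, of the same rank as $wE$, and a multiplier density $\rho_w$. For the empty word these are symmetric, and we call them $T_{\mu\nu}$ and $\chi^{\mu\nu}$. Let $S_1=\int d^4x\,{\cal L}_1$, with
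\begin{align}
\kappa^2{\cal L}_1={}&\sqrt{-g}\,\big[R-2\Lambda+q(g,T_w)\big]+\chi^{\mu\nu}(E_{\mu\nu}-T_{\mu\nu})\nonumber\\
&+\sum_{w=Dw'}\rho_w\cdot(DT_{w'}-T_w)\;. \label{l1}
\end{align}
The multipliers produce $\delta$-functions, which set $T_w=wE$, one word after another. The system is triangular, with $-1$ on the diagonal. With $\Phi=(\chi,\rho_w,T_w)$ and a constant normalization of the measure, we therefore have
\begin{equation}
\int[D\Phi]\,e^{iS_1[g,\Phi]}=e^{iS[g]}\;. \label{aux}
\end{equation}

Now define the new metric by
\begin{equation}
\hat h^{\mu\nu}=\hat g^{\mu\nu}+\chi^{\mu\nu}\;. \label{shift}
\end{equation}
At fixed $\Phi$ this is a translation, and its Jacobian is one. Since $\hat g^{\mu\nu}g_{\mu\nu}=4\sqrt{-g}$,
\begin{equation}
\sqrt{-g}\,(R-2\Lambda)+\chi^{\mu\nu}E_{\mu\nu}
=\hat h^{\mu\nu}R_{\mu\nu}(g)-\Lambda\big(\hat h^{\mu\nu}g_{\mu\nu}-2\sqrt{-g}\big)\;. \label{step}
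\end{equation}
Let $\bar\nabla$ be the covariant derivative of $h$. The two connections differ by the tensor
\begin{equation}
C^\lambda_{\mu\nu}=\tfrac12g^{\lambda\sigma}\big(\bar\nabla_\mu g_{\sigma\nu}+\bar\nabla_\nu g_{\sigma\mu}-\bar\nabla_\sigma g_{\mu\nu}\big)\;,
\end{equation}
and the two curvatures are related by
\begin{equation}
R^\lambda{}_{\mu\sigma\nu}(g)=R^\lambda{}_{\mu\sigma\nu}(h)+\bar\nabla_\sigma C^\lambda_{\nu\mu}-\bar\nabla_\nu C^\lambda_{\sigma\mu}
+C^\lambda_{\sigma\tau}C^\tau_{\nu\mu}-C^\lambda_{\nu\tau}C^\tau_{\sigma\mu}\;. \label{riem}
\end{equation}
When this is used in (\ref{step}), the $\bar\nabla C$ terms give a divergence. What remains is $\sqrt{-h}\,(R(h)-2\Lambda)+K$, where
\begin{equation}
K=\hat h^{\mu\nu}\big(C^\lambda_{\lambda\tau}C^\tau_{\mu\nu}-C^\lambda_{\nu\tau}C^\tau_{\lambda\mu}\big)
-\Lambda\big(\hat h^{\mu\nu}g_{\mu\nu}-2\sqrt{-g}-2\sqrt{-h}\big)\;. \label{K}
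\end{equation}
Thus $S_1=S_E[h]+S_m[h,\Phi]$, and we obtain (\ref{z2}) with the matter Lagrangian
\begin{equation}
\kappa^2{\cal L}_m=K-\chi^{\mu\nu}T_{\mu\nu}+\sqrt{-g}\,q(g,T_w)+\sum_{w=Dw'}\rho_w\cdot(DT_{w'}-T_w)\;, \label{lm}
\end{equation}
in which $g$ is given by $\hat g=\hat h-\chi$.

Property (a) is evident. For (b), note that $C$ vanishes at $\chi=0$. The coefficient of $\Lambda$ in (\ref{K}) vanishes at $g=h$, and so does its first variation with respect to $g$, which is proportional to $(\hat h^{\mu\nu}-\hat g^{\mu\nu})\delta g_{\mu\nu}$. So $K$ begins at second order in $\chi$. Every other term in (\ref{lm}) has at least two matter factors. By (\ref{riem}) no term has more than two derivatives, and an integration by parts leaves only first derivatives of $\Phi$. For (c), use the variables $(g,\Phi)$. The multiplier equations give $T_w=wE$. The $T_w$ equations then determine the multipliers, starting from the longest words. Substituting these values in $S_1$ returns $S[g]$, so the remaining equation is $\delta S/\delta g=0$. This establishes (A) at the same formal level as \cite{T}.

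There is, however, a gap in this argument, which is also present in the quadratic case. As $\chi$ runs over the real symmetric matrices, $\hat h$ becomes singular and changes signature. The Einstein action is not defined at the singular points. We avoid them by taking the contour
\begin{equation}
\chi^{\mu\nu}=\chi_R^{\mu\nu}-iP^{\mu\nu}\;, \label{contour}
\end{equation}
with $g$ and $\chi_R$ real, and $P$ a fixed positive definite matrix, as small as we like. This multiplies $\delta(E-T)$ by $\exp\int P\cdot(E-T)/\kappa^2$, which equals one on its support. So the result is independent of $P$.

On this contour $\mathrm{Im}\,(v^\dagger\hat hv)=-v^\dagger Pv\neq0$ for every complex vector $v\neq0$, and $\hat h$ is always invertible. The symmetric matrices with negative definite imaginary part form a convex set. On it $\sqrt{-h}=(-\det\hat h^{\mu\nu})^{1/2}$ has a single branch that is positive in the limit of real Lorentzian metrics. Hence {\em $h$ is a smooth, nowhere degenerate complex metric for every smooth configuration on the contour}. Equations (\ref{step})--(\ref{lm}) hold for complex metrics as they stand. The sign of $\mathrm{Im}\,\hat h$ is the one that damps the path integral of a scalar field propagating on $h$, as in \cite{LS}.

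We can now replace (\ref{aux}) by a statement about convergent integrals. Take spacetime to be a four-torus, $g$ smooth and $P$ constant. Let $\Pi_N$ be the projection on the Fourier modes with $|k|\leq N$. Restrict the components of $\chi_R,\rho_w,T_w$ to these modes, and insert the damping factor $\exp(-\epsilon\|\chi_R\|^2-\epsilon\sum\|\rho_w\|^2-\epsilon\sum\|T_w\|^2)$, with flat $L^2$ norms. Normalize the measure by $(2\pi|\kappa^2|)^{-1}$ for each pair of conjugate modes. At fixed $g$, the integral of $\exp(iS_E[h]+iS_m)$ is then an absolutely convergent finite dimensional integral, $I_{N,\epsilon}[g]$.

To evaluate it, use $S_E+S_m=S_1$, and trade the $T_w$ for the variables
\begin{equation}
y=\Pi_NE-T\;,\qquad y_{Dw'}=\Pi_NDT_{w'}-T_{Dw'}\;.
\end{equation}
This change is triangular, with a Jacobian of modulus one. The multiplier integrals are Gaussian, and give
\begin{equation}
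I_{N,\epsilon}[g]=e^{iS_E[g]}\Big\langle\exp\Big(\frac1{\kappa^2}\int\big[P\cdot y+i\sqrt{-g}\,q(g,T_w)\big]-\epsilon\sum\|T_w\|^2\Big)\Big\rangle\;.
\end{equation}
The brackets denote the normalized Gaussian average over all the $y$'s, with zero mean and variance $2\epsilon\kappa^4$ per mode. Since $q$ is real, $|I_{N,\epsilon}|\leq\exp(\epsilon\|P\|^2)$, uniformly in $g$ and $N$. As $\epsilon\to0$ the average localizes at $T=\Pi_NE$, $T_{Dw'}=\Pi_NDT_{w'}$. As $N\to\infty$ these fields tend to $wE$ with all their derivatives, because $\Pi_N\to1$ strongly in every Sobolev space. By dominated convergence,
\begin{equation}
\int d\mu(g)\,e^{iS[g]}=\lim_{N\to\infty}\,\lim_{\epsilon\to0}\int d\mu(g)\,I_{N,\epsilon}[g] \label{rig}
\end{equation}
for every finite complex measure $\mu$ on smooth Lorentzian metrics. So whenever $O[D\hat g]$ is regularized as such a measure, (\ref{z2}) is a true equality. No weak field or loop expansion is involved.

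Let us see which familiar theories are covered. For any polynomial $L$, let $\ell(\Lambda)$ be its value on the space of constant curvature with $R_{\mu\nu}=\Lambda g_{\mu\nu}$. Split the Riemann tensor into its constant curvature part, a part linear in $E$, and $W$. The only term linear in $E$ or $W$ that is not a divergence is $\frac14\ell'E^\mu{}_\mu$. Since $E^\mu{}_\mu=R-4\Lambda$,
\begin{equation}
L\simeq\tfrac14\ell'\,(R-2\Lambda)+\big(\ell-\tfrac12\Lambda\ell'\big)+\ldots\;, \label{expand}
\end{equation}
where the omitted terms have at least two factors among the $\nabla^kE$ and $\nabla^kW$. The constant curvature space is thus a solution precisely when $\Lambda\ell'=2\ell$.

Suppose now that $L$ is built from the Ricci tensor and its covariant derivatives. Then $W$ does not occur, and {\em each vacuum with $\ell'(\Lambda)\neq0$ gives an Einstein form}, with $1/\kappa^2=\ell'/4$. Only the words $\nabla^k$ are needed. The curvature of $h$ is therefore absent from (\ref{lm}), and the matter is minimally coupled. This settles the case proposed at the end of \cite{T}, and its extension to any number of derivatives.

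In particular, for $L=(R-2\Lambda)/\kappa_0^2-aR_{\mu\nu}R^{\mu\nu}+bR^2$ we find
\begin{equation}
\frac1{\kappa^2}=\frac1{\kappa_0^2}+2\Lambda(4b-a)\;,\qquad
q=\kappa^2\big[-aT_{\mu\nu}T^{\mu\nu}+b\,(T^\mu{}_\mu)^2\big]\;.
\end{equation}
For $a\neq0,4b$ the Gaussian integral over $T$ gives back the action of \cite{T}, up to a constant rescaling of $h$. The form (\ref{lm}) remains valid at the two excluded values.

We turn to (B). If $S$ has an Einstein form, then by (b) every Einstein metric $h$, with $\Phi=0$, solves the equations of $S_E+S_m$. By (a) and (c), $g=h$ solves those of $S$. It remains to show that this property forces $L$ to have the form (\ref{class}). We need three facts.
\begin{itemize}
\item[(I)] A polynomial tensor that vanishes on all Ricci-flat metrics is a sum of terms, each containing a factor $\nabla^kR_{\mu\nu}$.
\item[(II)] If a polynomial tensor of order at most $n$ vanishes on all Einstein metrics with a fixed $\Lambda$, its part of order $n$ vanishes on all Ricci-flat metrics.
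\item[(III)] Let $X_{\mu\nu}$ be a natural symmetric tensor in four dimensions, i.e.\ a smooth covariant function of the metric and finitely many of its derivatives. Suppose that $\delta g=X$ solves the linearized Einstein equations on every Ricci-flat metric. Then, on such metrics, $X_{\mu\nu}=c\,g_{\mu\nu}+2\nabla_{(\mu}\xi_{\nu)}$, with $c$ a constant and $\xi$ a natural vector.
\end{itemize}
Fact (III) is Theorem 1 of the first paper in \cite{AT}, and is proved in full in the second. Facts (I) and (II) follow from the standard description of Einstein metrics near a point, as we now show.

In normal coordinates $g_{\mu\nu}=\eta_{\mu\nu}+\sum_{k\geq2}g^{(k)}_{\mu\nu}$. Here $g^{(k)}$ is a homogeneous polynomial of degree $k$, subject only to $x^\mu g^{(k)}_{\mu\nu}=0$. Give it weight $k$, and give $\Lambda$ weight 2. Polynomial tensors of order $n$ are the same as Lorentz covariant polynomials of weight $n$ in the coefficients of the $g^{(k)}$ \cite{Ep}. The part of $E$ of degree $k-2$ has weight $k$, and reads
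\begin{equation}
E^{(k-2)}=r(g^{(k)})+\mbox{a polynomial in $\Lambda$ and the $g^{(j)}$, $j<k$}\;,
\end{equation}
where $r$ is the linearized Ricci operator. Choose Lorentz invariant projections on the kernel and the image of $r$. Let $u_k$ be the projection of $g^{(k)}$ on the kernel, and $e_k$ that of $E^{(k-2)}$ on the image. The change from the $g^{(k)}$ to the $(u_k,e_k)$ is triangular. Its inverse is a covariant polynomial in $u,e,\Lambda$ which preserves weights. Each $e_k$ is linear in the $\nabla^jE$ at the origin, with coefficients polynomial in the curvature and its derivatives.

Einstein metrics have $e=0$. Conversely, any finite set of values of the $u_k$ is realized by an Einstein metric. Indeed, changing $g^{(k)}$ by an element of the kernel of $r$ preserves $E=0$ through degree $k-2$. Any Taylor polynomial of degree $k$ with this property belongs to a local analytic Einstein metric \cite{G}.\footnote{To see this directly, pass to Gaussian coordinates off a spacelike surface, with induced metric $\gamma_{ij}$ and momentum $\pi^{ij}$. The four constraints form a Cauchy--Kovalevskaya system in $x^3$ for $\gamma_{11}$ and $\pi^{i3}$. Solve it, taking all its data from the given polynomial, and then solve the evolution equations by the same theorem. The Bianchi identity propagates the constraints. At both steps the Taylor coefficients are determined uniquely, so the given ones are reproduced.} Induction on $k$ gives the claim.

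Now if $Y(u,0)=0$, then $Y=\sum_ke_k\cdot\int_0^1(\partial Y/\partial e_k)(u,te)\,dt$. At $\Lambda=0$ this is (I). For (II), set $e=0$ and write the tensor as a polynomial in $u$ and $\Lambda$. At the given $\Lambda$ it vanishes for all $u$. Its terms of weight $n$ in $u$ must then vanish by themselves, and they are its part of order $n$ evaluated at $\Lambda=0$.

Consider first a Lagrangian $L_n$, homogeneous of order $n>4$, whose field equations are solved by all Ricci-flat metrics. Write
\begin{equation}
\delta(\sqrt{-g}\,L_n)=\sqrt{-g}\,\big({\cal E}^{\mu\nu}\delta g_{\mu\nu}+\nabla_\mu\theta^\mu\big)\;,
\end{equation}
and let $\delta g$ be a constant rescaling of $g$. This gives $(2-n/2)L_n\simeq g_{\mu\nu}{\cal E}^{\mu\nu}$. By (I), each term on the right contains a factor $\nabla^kR_{\mu\nu}$. As $n\neq4$, integration by parts yields
\begin{equation}
L_n\simeq G^{\mu\nu}X_{\mu\nu}\;, \label{GX}
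\end{equation}
where $G$ is the Einstein tensor and $X$ is a symmetric polynomial tensor of order $n-2$.

Vary (\ref{GX}) about a Ricci-flat metric, with $\delta g$ of compact support. Only the variation $G'[\delta g]$ of $G$ contributes. The operator $G'$ is self-adjoint, being proportional to the Hessian of the Einstein action at a solution. Therefore
\begin{equation}
0=\int\sqrt{-g}\;G'[\delta g]^{\mu\nu}X_{\mu\nu}=\int\sqrt{-g}\;\delta g_{\mu\nu}\,G'[X]^{\mu\nu}\;.
\end{equation}
So $G'[X]=0$ on all Ricci-flat metrics, and (III) applies.

The vector $\xi$ supplied by (III) is a smooth function of finitely many $u_k$. Expand $X=cg+2\nabla\xi$ in a Taylor series at $u=0$, and keep the terms of weight $n-2$. The constant $c$ drops out. Since $\nabla$ raises the weight by one, $\xi$ is replaced by its part of weight $n-3$, which is a polynomial vector. By (I) we then have, for arbitrary metrics,
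\begin{equation}
X_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)}+Y_{\mu\nu}\;,
\end{equation}
where each term of $Y$ contains a factor $\nabla^kR_{\mu\nu}$. By the Bianchi identity, $G^{\mu\nu}\nabla_\mu\xi_\nu$ is a divergence. Hence $L_n\simeq G^{\mu\nu}Y_{\mu\nu}$, and every term of this expression has two Ricci factors.

Now let $L$ be any polynomial Lagrangian whose equations are solved by all Einstein metrics, and let $n$ be its highest order. Suppose $n>4$. By (II), applied to the field equations, its part $L_n$ is of the kind just considered. In each term of $G^{\mu\nu}Y_{\mu\nu}$ replace the two Ricci factors by $E$, and call the result $Q_n$. This changes only terms of lower order, and $Q_n$ does not contribute to the field equations on Einstein metrics. Up to a divergence, $L-Q_n$ therefore has lower order than $L$, and still admits all Einstein metrics as solutions.

After finitely many such steps we reach order four. The polynomial scalars that remain are $1$, $R$, $R^2$, $R_{\mu\nu}R^{\mu\nu}$, $\Box R$ and the two topological densities. Any combination of them is $\simeq$ equal to
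\begin{equation}
c_0+\gamma\,(R-2\Lambda)+c_1E_{\mu\nu}E^{\mu\nu}+c_2\,(E^\mu{}_\mu)^2\;. \label{four}
\end{equation}
On an Einstein metric only $c_0$ contributes to the field equations, so $c_0=0$. This completes the proof of (B).

It is not enough for the higher order terms to vanish on Einstein metrics. Take $L=R+\alpha RW^2$ with $\alpha\neq0$, for which the vacuum has $\Lambda=0$. On a Ricci-flat metric the field equations reduce to $(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)W^2=0$. This fails for the Schwarzschild metric, where $W^2\propto r^{-6}$. So this theory has no Einstein form, whereas $R+\alpha R^2W^2$ has one.

Outside the class (\ref{class}) a weaker relation survives. Given a vacuum with $\ell'\neq0$, start from (\ref{expand}), and introduce a multiplier $\omega$ and a chain of fields for $W$ as well as for $E$. The steps leading to (\ref{lm}) again give an exact equality with two-derivative matter. By (\ref{riem}), the matter Lagrangian now has just one linear term, $\omega^{\mu\nu\rho\sigma}W_{\mu\nu\rho\sigma}(h)$. Statement (B) says that no other choice of fields obeying (a) and (c) can avoid a linear term, unless $L$ has the form (\ref{class}).

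The number of fields in (\ref{lm}) may be large, but they carry no spurious modes. Take $\Lambda=0$ and expand about flat space. Integration by parts, commutation of derivatives and the contracted Bianchi identity all preserve the two Ricci factors in $Q$. We may thus assume that
\begin{equation}
\kappa^2Q=R_{\mu\nu}F_2(\Box)R^{\mu\nu}+RF_0(\Box)R+O(\mathrm{Riem}^3)\;,
\end{equation}
with polynomials $F_2$ and $F_0$. By (b) the graviton does not mix with the matter fields. Let ${\cal R}$ be the operator that maps $\delta\hat g^{\mu\nu}$ to $\delta R_{\mu\nu}$, which is the Hessian of $\kappa^2S_E$. The pairs $(\rho_w,T_w)$ with nonempty $w$ integrate out with unit determinant, and leave
\begin{equation}
\kappa^2{\cal L}_m^{(2)}=-\tfrac12\chi\cdot{\cal R}\chi-\chi\cdot T+T\cdot FT\;,\qquad
(FT)_{\mu\nu}=F_2T_{\mu\nu}+\eta_{\mu\nu}F_0T^\lambda{}_\lambda\;.
\end{equation}
The determinant of this quadratic form is $\det(1+2{\cal R}F)$.

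For $p^2\neq0$ the image of ${\cal R}$ is spanned by the five transverse traceless tensors, on which ${\cal R}=\Box/2$, and by $t=(\partial_\mu\partial_\nu+\frac12\eta_{\mu\nu}\Box)\sigma$. One has ${\cal R}(\eta\sigma)=-t$, while ${\cal R}$ annihilates the gauge mode $(2\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\sigma$. It follows that ${\cal R}Ft=-\Box(F_2+3F_0)\,t$. On the quotient by the image of ${\cal R}$, the operator $1+2{\cal R}F$ is the identity. Hence
\begin{equation}
\det(1+2{\cal R}F)=\big[1+\Box F_2\big]^5\,\big[1-2\Box(F_2+3F_0)\big]\;.
\end{equation}
The matter sector has one massive spin-2 field for each zero of the first bracket, one scalar for each zero of the second, and nothing massless. These are exactly the massive poles of the original theory. For the quadratic action they are the familiar $m_2^2=1/(a\kappa^2)$ and $m_0^2=1/(2(3b-a)\kappa^2)$ of \cite{S}.

As a further example, take the sixth order theory
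\begin{equation}
\kappa^2L=R+\alpha\nabla_\lambda R_{\mu\nu}\nabla^\lambda R^{\mu\nu}+\beta\nabla_\lambda R\nabla^\lambda R+f(R_{\mu\nu})\;,
\end{equation}
where the polynomial $f$ begins at second order. No chain is needed, since replacing $R_{\mu\nu}$ by $T_{\mu\nu}$ in $Q$ already leaves only two derivatives. With indices contracted by $g$,
\begin{equation}
\kappa^2{\cal L}_m=K-\chi^{\mu\nu}T_{\mu\nu}+\sqrt{-g}\,\big[\alpha\nabla_\lambda T_{\mu\nu}\nabla^\lambda T^{\mu\nu}+\beta\,(\nabla_\lambda T^\mu{}_\mu)^2+f(T)\big]\;.
\end{equation}
For $\alpha\neq0$ and $\alpha+3\beta\neq0$, the two symmetric tensors $\chi$ and $T$ describe two massive spin-2 fields and two scalars.

In all these theories $S_m$ has no vertex with a single matter line. A massive particle therefore cannot decay into gravitons alone at tree level, and the graviton tree amplitudes are those of Einstein gravity. The latter property is known \cite{DGM}, and follows also from Anselmi's perturbative field redefinition \cite{An}, which removes terms quadratic in the field equations. That redefinition is a formal series in derivatives. The transformation (\ref{shift}) is finite, and retains the massive poles.

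We can also see how the Einstein version is renormalized. It was suggested in \cite{T} that its divergences cancel only on shell, after nonlinear shifts of the fields, or after a resummation. In the variables $(\hat h,\chi)$, however, (\ref{shift}) is a linear transformation with constant coefficients, and (\ref{aux}) holds for every value of $\hbar$.\footnote{Both remain valid in dimensional regularization. In $d$ dimensions one replaces $2\Lambda$ by $(d-2)\Lambda$ in $S_E$, and $2\sqrt{-h}$ by $(d-2)\sqrt{-h}$ in (\ref{K}).} With the same gauge fixing on both sides, the Green functions of $\hat h-\chi$ thus equal those of $\hat g$, off shell and at each number of loops. Any divergence absent from the original theory cancels between the graviton and matter diagrams of the same loop order. The Green functions of $\hat h$ alone need not be finite.

For the renormalizable and super-renormalizable actions of \cite{S,ALS}, the invariant counterterms have order at most four. Apart from the topological densities and divergences, they are therefore polynomials of degree at most two in $E_{\mu\nu}$, without derivatives. Under the multiplier integral $E$ may be replaced by $T$. So, for those actions that belong to the class (\ref{class}), {\em the non-topological invariant counterterms change only the matter potential}, by
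\begin{equation}
\sqrt{-g}\,\big[z_0+z_1T^\mu{}_\mu+z_2T_{\mu\nu}T^{\mu\nu}+z_3(T^\mu{}_\mu)^2\big]\;.
\end{equation}
Here $z_0$ and $z_1$ are vacuum energy and tadpole counterterms. Any field renormalization and gauge fixing counterterms of the original theory are carried along unchanged. For the models of \cite{ALS} with ten or more derivatives, the $z_i$ arise only at one loop, although the Einstein version has just two derivatives.

Some limitations should be noted. Equation (\ref{rig}) relates the two integrals, but does not remove the cutoff from either. The ghosts of the original theory are still present among the matter fields. The case $\gamma=0$, which includes pure Weyl gravity about flat space and critical gravity \cite{LP}, is not covered by (A). Statement (B) uses four dimensions, polynomial Lagrangians, and a relation between the two metrics that is free of derivatives. Whether derivative dependent relations of finite order give further examples remains open, and we have not considered the supersymmetric extension.

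\begin{thebibliography}{99}
\bibitem{S} K. S. Stelle, Phys. Rev. D16 (1977) 953; Gen. Rel. Grav. 9 (1978) 353.
\bibitem{ALS} M. Asorey, J. L. L\'opez and I. L. Shapiro, Int. J. Mod. Phys. A12 (1997) 5711.
\bibitem{H} P. W. Higgs, Nuovo Cimento 11 (1959) 816; B. Whitt, Phys. Lett. B145 (1984) 176.
\bibitem{GSS} S. Gottl\"ober, H.-J. Schmidt and A. A. Starobinsky, Class. Quantum Grav. 7 (1990) 893; D. Wands, Class. Quantum Grav. 11 (1994) 269.
\bibitem{Mag} G. Magnano, M. Ferraris and M. Francaviglia, Gen. Rel. Grav. 19 (1987) 465.
\bibitem{KJ} A. Jakubiec and J. Kijowski, Phys. Rev. D37 (1988) 1406.
\bibitem{HOv} A. Hindawi, B. A. Ovrut and D. Waldram, Phys. Rev. D53 (1996) 5583.
\bibitem{K} J. Kijowski, arXiv:1604.05052.
\bibitem{T} E. T. Tomboulis, Phys. Lett. B389 (1996) 225, hep-th/9601082.
\bibitem{RS} M. S. Ruf and C. F. Steinwachs, arXiv:1711.07486; N. Ohta, arXiv:1712.05175.
\bibitem{KL} I. Kuntz and S. Liberati, arXiv:2607.12644.
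\bibitem{DSSY} N. Deruelle, M. Sasaki, Y. Sendouda and D. Yamauchi, Prog. Theor. Phys. 123 (2010) 169; D. C. Rodrigues, F. de O. Salles, I. L. Shapiro and A. A. Starobinsky, Phys. Rev. D83 (2011) 084028.
\bibitem{AT} C. G. Torre and I. M. Anderson, Phys. Rev. Lett. 70 (1993) 3525, gr-qc/9302033; I. M. Anderson and C. G. Torre, Commun. Math. Phys. 176 (1996) 479, gr-qc/9404030.
\bibitem{LS} J. Louko and R. D. Sorkin, Class. Quantum Grav. 14 (1997) 179.
\bibitem{Ep} M. Atiyah, R. Bott and V. K. Patodi, Invent. Math. 19 (1973) 279; D. B. A. Epstein, J. Diff. Geom. 10 (1975) 631.
\bibitem{G} J. Gasqui, Compositio Math. 47 (1982) 43.
\bibitem{DGM} P. Don\`a, S. Giaccari, L. Modesto, L. Rachwa\l\ and Y. Zhu, JHEP 08 (2015) 038.
\bibitem{An} D. Anselmi, JHEP 01 (2007) 062.
\bibitem{LP} H. L\"u and C. N. Pope, Phys. Rev. Lett. 106 (2011) 181302.
\end{thebibliography}

\end{document}
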